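\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{introcor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\s}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\numax}{\nu^+_{\max}}
\newcommand{\numin}{\nu^+_{\min}}
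\newcommand{\lk}{\operatorname{lk}_{\Q}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\rsg}[1]{\lVert #1\rVert_{Y\times[0,1]}}

\title{Rational genus bounds from the full knot Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Raoux bounded the rational slice genus of a knot $K\subset Y$ in terms of the breadth of its $\tau$ invariants. We strengthen their theorem in two directions. First, in every closed oriented 3-manifold we replace the breadth by a quantity that is never smaller and can be arbitrarily larger. It records when the knot filtration on all of $CF^-(Y)$, including the reduced part, splits. Second, we relax the requirement that a surface meet a neighborhood of $K$ in a closed braid. In an $L$-space the boundary may be any link in that neighborhood, with no loss in the bound. In a general 3-manifold there is a correction term, which vanishes when the wrapping and winding numbers agree.

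As applications, we compute the rational slice genus in families where the $\tau$ bound is far from sharp, and we obtain lower bounds from triple linking numbers and from torsion in $HF^-(Y)$.
\end{abstract}

\maketitle

\section{Introduction}

A knot whose homology class has finite order need not bound a surface, but there is always a surface whose boundary runs along it several times. The least complexity per unit of multiplicity is the rational genus, studied in dimension 3 by Turaev \cite{Turaev} and by Calegari and Gordon \cite{CG}. Hedden and Raoux \cite{HR} carried the problem to dimension 4. Up to a collar, a \emph{rational slice surface} of degree $p$ for $K\subset Y$ is a surface $\Sigma\subset Y\times[0,1]$ whose boundary is a closed $p$-braid in a tubular neighborhood $\nu(K)\subset Y\times\{1\}$. The \emph{rational slice genus} is
\[
\rsg{K}=\inf_{\Sigma,p}\frac{\chi^-(\Sigma)}{2p},
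\]
where $\chi^-$ is the sum of $\max\{-\chi,0\}$ over components. The main theorem of \cite{HR} states that
\begin{equation}\label{eq:HR}
\tau_{\max}(K)-\tau_{\min}(K)\le 2\rsg{K}+1,
\end{equation}
where $\tau_{\max}$ and $\tau_{\min}$ are the extreme values of the invariants $\tau_\alpha(K)$, for $0\neq\alpha\in\HFa(Y)$. When $b_1(Y)>0$, both sides refer to a fixed class in $H_2(Y,K;\Q)$; see Section \ref{sec:surfaces}.

Inequality \eqref{eq:HR} has two limitations. It uses only the hat theory, and it says nothing about knots in $S^3$. It also applies only to surfaces with braided boundary, although a class in $H_2(Y\times[0,1],\nu(K))$ has many other representatives. We address both.

For $s\in\R$, the knot determines a subcomplex $\cA_s(K)\subset CF^-(Y)$, spanned by the elements of Alexander filtration at most $s$. Let $\numax(K)$ be the least $s$ for which the inclusion has a right inverse up to chain homotopy. Put $\numin(K)=-\numax(-K)$, where $-K\subset -Y$ is obtained by reversing both orientations. Our main result is the following.

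\begin{thm}\label{thm:main}
Let $K$ be a rationally null-homologous knot in any closed, connected, oriented 3-manifold $Y$. Then $\numin(K)\le\tau_{\min}(K)\le\tau_{\max}(K)\le\numax(K)$, and
\[
\numax(K)-\numin(K)\le 2\rsg{K}+1 .
\]
\end{thm}

For knots in $S^3$, $\numax$ is the invariant $\nu^+$ of Hom and Wu \cite{HomWu}. In a rational homology sphere it is at least the extension of $\nu^+$ due to Wu and Yang \cite{WY}, which sees only the non-torsion part of $HF^-(Y)$. Example \ref{ex:both} shows that the bound in Theorem \ref{thm:main} can exceed both $\tau_{\max}-\tau_{\min}$ and $\nu^+(K)+\nu^+(-K)$ by an arbitrary amount.

Next we let $\partial\Sigma$ be an arbitrary link in $\nu(K)$. Theorem \ref{thm:main} cannot hold unchanged in this generality, because every knot in $S^3$ has a slice satellite of winding number one. The appropriate invariant is that of the double $K\#{-K}\subset Y\#{-Y}$.

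\begin{thm}\label{thm:wrapping}
Let $K\subset Y$ be as in Theorem \ref{thm:main}. Let $\Sigma\subset Y\times[0,1]$ be a connected surface whose boundary lies in $\nu(K)$, has winding number $p>0$, and meets some meridian disk transversely in $q$ points. Then
\[
\tau_{\max}(K)-\tau_{\min}(K)\le\numax(K\#{-K})\le\frac{-\chi(\Sigma)}{p}+1+\frac{q-p}{2p}.
\]
Moreover, $\numax(K\#{-K})\le 2\lVert K\rVert^{PL}_{Y\times[0,1]}+1$, where $\lVert K\rVert^{PL}_{Y\times[0,1]}$ is the rational PL slice genus of \cite{HR}.
\end{thm}

Thus the bound underlying \eqref{eq:HR} holds for every pattern whose wrapping and winding numbers agree. For the non-torsion part of Floer homology, no condition on the pattern is needed.

\begin{thm}\label{thm:free}
Let $K$ be a knot in a rational homology sphere $Y$. Let $\Sigma\subset Y\times[0,1]$ be any surface whose boundary lies in $\nu(K)$ and has winding number $p>0$. Then
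\[
\nu^+(K\#{-K})\le\frac{\chi^-(\Sigma)}{p}+1 .
\]
In particular, if $Y$ is an $L$-space, then $\tau_{\max}(K)-\tau_{\min}(K)\le\chi^-(\Sigma)/p+1$.
\end{thm}

We have not been able to remove the term $(q-p)/2p$ from Theorem \ref{thm:wrapping} for general $Y$; see Question \ref{ques:wrapping}.

The proof of Theorem \ref{thm:main} has three steps. Zemke's link cobordism maps show that $\numax$ bounds the genus of a null-homologous knot. We then compare the Alexander gradings of $K$ and of a cable on every generator of one Heegaard diagram. This puts a subcomplex for the cable inside a subcomplex for $K$, so that splittings pass from the cable to its companion. Finally, band moves turn any braided boundary into a cable. Theorems \ref{thm:wrapping} and \ref{thm:free} rest on a doubling construction, in which the pattern cancels against its mirror image.

\subsection{Applications}
Theorem \ref{thm:main} is sharp in families where the error in \eqref{eq:HR} is unbounded. Let $B_g\subset\#^{2g}S^1\times S^2$ be the Borromean knot of genus $g$.

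\begin{thm}\label{thm:exact}
Let $K=K_0\#T$, where $K_0$ is either $B_g$ or a Floer simple knot in an $L$-space, and $T\subset S^3$ is a nontrivial torus knot. Then
\[
2\rsg{K}+1=\numax(K)-\numin(K)=\tau_{\max}(K)-\tau_{\min}(K)+g(T).
\]
\end{thm}

For instance, the knot $\mathbb{RP}^1\#T_{2,-5}\subset\mathbb{RP}^3$ considered in \cite[Section 6.1]{HR} has rational slice genus exactly $3/4$.

Theorem \ref{thm:main} also gives bounds that depend only on the homotopy or homology class of a knot. Let $Y=\#^nS^1\times S^2$ and $\pi=\pi_1(Y)$. A null-homologous knot $K\subset Y$ determines a class
\[
\kappa(K)\in[\pi,\pi]/[\pi,[\pi,\pi]]\cong\Lambda^2H_1(Y;\Z),
\]
whose coefficients are triple linking numbers.

\begin{introcor}\label{cor:triple}
If the mod 2 reduction of $\kappa(K)$ has rank $r$ as an alternating form, then $r\le2\rsg{K}+1$. Equality holds for $B_g$, $g\geq 1$.
\end{introcor}

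Write $\Ord(Y,\s)$ for the least $n\ge0$ such that $U^n$ annihilates the $U$-power torsion of $HF^-(Y,\s)$.

\begin{introcor}\label{cor:homology}
Let $K\subset Y$ be rationally null-homologous, and let $\s\in\SpinC(Y)$.
\begin{enumerate}
\item $\lvert\Ord(Y,\s)-\Ord(Y,\s+\PD[K])\rvert\le2\rsg{K}+1$.
\item In the situation of Theorem \ref{thm:free}, $d(Y,\s)-d(Y,\s+\PD[K])\le\chi^-(\Sigma)/p+1$.
\end{enumerate}
\end{introcor}

\subsection{Related work}
The closest earlier work is \cite{HR} and \cite{WY}. Wu and Yang use $\nu^+$ to bound the genus of surfaces whose boundary is parallel to the rational longitude, for knots in rational homology spheres. They deduce the inequality of Corollary \ref{cor:homology}(2) for such surfaces, extending results of Ni and Wu \cite{NW} and of Levine, Ruberman and Strle \cite{LRS}. Park, Wu and Yang \cite{PWY} study connected sums under the same boundary condition. Our proof of Theorem \ref{thm:free} applies the zero-surgery strategy of \cite{WY} to the doubled surface. For knots in $S^3$, the sum $\nu^+(K)+\nu^+(-K)$ is a known bound for the unknotting number \cite{BCG}.

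The triply pointed diagram in Section \ref{sec:cables} is a form of Hedden's \cite{Hedden}, also used in \cite[Section 3]{HR}. Those papers compare gradings on the exterior generators of highly twisted cables. Our estimate on all generators is close in spirit to the cabling rule of Hanselman and Watson \cite{HW}. Band moves between braided satellites and cables appear in \cite{VC,HR}; see \cite{Eldridge} for recent results on $\tau$ of braided satellites in $S^3$. Comparing two satellites with the same pattern through a connected sum with a mirror image is an idea familiar from \cite{CDR}.

\subsection{Outline}
Section \ref{sec:background} defines the invariants and states the results we use. Section \ref{sec:cables} treats cables, and Section \ref{sec:bound} proves Theorem \ref{thm:main}. Theorems \ref{thm:wrapping} and \ref{thm:free} are proved in Section \ref{sec:arbitrary}, and the applications in Section \ref{sec:applications}.

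\section{Background}\label{sec:background}

Surfaces are compact, oriented, smooth and properly embedded. They have no closed components unless we call them closed. We write $\F=\Z/2\Z$.

\subsection{Rational slice surfaces}\label{sec:surfaces}
Let $K\subset Y$ be an oriented, rationally null-homologous knot with meridian $\mu$. A framing $\lambda$ has a rational linking number with $K$, and $\lk(K,\lambda+N\mu)=\lk(K,\lambda)+N$. For a $p$-strand braid $\beta$ of writhe $\omega(\beta)$, let $P_\beta(K,\lambda)$ be its closure, placed in $\nu(K)$ using $\lambda$. By \cite[Section 2.3]{HR}, we may regard a rational slice surface as a surface $\Sigma\subset Y\times[0,1]$ with $\partial\Sigma=P_\beta(K,\lambda)\times\{1\}$. Following \cite[Section 5]{HR}, set
\[
c(\Sigma)=p(p-1)\lk(K,\lambda)+\omega(\beta).
\]
Reversing all orientations gives a rational slice surface for $-K$ with the opposite value of $c$.

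We fix a class $\eta\in H_2(Y,K;\Q)$ with $\partial\eta=[K]$; it is unique if $b_1(Y)=0$. Alexander gradings are taken with respect to $\eta$, and surfaces of winding number $p$ are required to represent $p\eta$. A satellite of winding number $p$ carries the class $p\eta$, the knot $-K$ carries $-\eta$, and a connected sum carries the sum of the classes. To bound the infimum over surfaces in all classes, one takes the infimum of our bounds over $\eta$. The lower bounds in Theorem \ref{thm:exact} and Corollaries \ref{cor:triple} and \ref{cor:homology} do not depend on $\eta$.

\subsection{The invariants $\numax$ and $\numin$}
Fix $\s\in\SpinC(Y)$ and a strongly $\s$-admissible diagram $(S,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ for $K$. The complex $CF^-(Y,\s)$ is freely generated over $\F[U]$ by the intersection points $\x$ with $\s_w(\x)=\s$. Their Alexander gradings $A(\x)$ lie in a single coset of $\Z$ in $\Q$, and $A(\x)-A(\mathbf y)=n_z(\phi)-n_w(\phi)$ for $\phi\in\pi_2(\x,\mathbf y)$. For $s\in\R$ we therefore have a subcomplex
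\[
\cA_s(K,\s)=\operatorname{span}_\F\{U^k\x\mid k\ge0\text{ and }k\ge A(\x)-s\},
\]
with inclusion $v_s\colon\cA_s(K,\s)\to CF^-(Y,\s)$. The filtered homotopy type is an invariant of $K$. Passing to $-K$ dualizes it, and connected sums correspond to tensor products \cite{OSknots,OSrational}. In particular $\tau_{\max}(-K)=-\tau_{\min}(K)$, and $\tau_{\max}$ is additive \cite{HRadj}.

\begin{defn}
We say that $v_s$ \emph{splits} if there is an $\F[U]$-linear chain map $\sigma\colon CF^-(Y,\s)\to\cA_s(K,\s)$ with $v_s\sigma\simeq\mathrm{id}$. Let $\numax(K)$ be the least $s$ such that $v_s$ splits for every $\s$, and let $\numin(K)=-\numax(-K)$.
\end{defn}

To split $v_s$, it is enough to find $\sigma$ for which $v_s\sigma$ is a homotopy equivalence. If $v_s$ splits, so does $v_t$ for all $t\geq s$. When $Y$ is a rational homology sphere, the invariant $\nu^+(K)$ of \cite{WY} is the least $s$ such that, for every $\s$, the map $v_s$ is surjective on homology modulo torsion.

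\begin{lemma}\label{lem:basic}
The number $\numax(K)$ is well defined, and the following hold.
\begin{enumerate}
\item $\numin(K)\le\tau_{\min}(K)$ and $\tau_{\max}(K)\le\numax(K)$.
\item $\tau_{\max}(K)-\tau_{\min}(K)\le\numax(K\#{-K})$.
\item If $Y$ is a rational homology sphere, then $\nu^+(K)\le\numax(K)$. Equality holds if $Y$ is an $L$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\HFa(Y,\s)=0$. Then $U$ is a homotopy equivalence of $CF^-(Y,\s)$. A high power of $U$ has image in $\cA_s(K,\s)$, so $v_s$ splits for every $s$. Only finitely many $\s$ remain, and for each of them $v_s$ is the identity when $s$ is large.

If $\sigma$ splits $v_s$, then setting $U=0$ in $v_s\sigma$ gives a self-map of $\CFa(Y,\s)$ homotopic to the identity. Its image lies in the span of the generators with $A(\x)\le s$. Hence $\tau_\alpha(K)\le s$ for all nonzero $\alpha\in\HFa(Y,\s)$. Since $\cA_s(K,\s)$ changes only when $s$ reaches a point of the relevant coset, the least $s$ exists and is at least $\tau_{\max}(K)$. Applying this to $-K$ and to $K\#{-K}$ gives (1) and (2).

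A split map is surjective on homology. Conversely, in an $L$-space $CF^-(Y,\s)\simeq\F[U]$, so any cycle of $\cA_s(K,\s)$ that represents the generator defines a splitting. This proves (3).
\end{proof}

\subsection{The Alexander grading}
Draw $K$ on $S$ as a smooth closed curve, made of two arcs joining $w$ and $z$, one missing $\boldsymbol\alpha$ and the other missing $\boldsymbol\beta$. Let $\cP$ be a rational 2-chain representing $\eta$, whose boundary is this curve plus a combination of $\alpha$ and $\beta$ curves. Hedden and Levine \cite[Proposition 1.3]{HL} prove that
\begin{equation}\label{eq:HL}
2A(\x)=\hat\chi(\cP)+2n_\x(\cP)-n_w(\cP)-n_z(\cP).
\end{equation}
Here $\hat\chi$ is the Euler measure. The multiplicity at a point is the average over the adjacent regions, and $n_\x$ is the sum of the multiplicities at the coordinates of $\x$. Every term on the right is linear in $\cP$.

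\subsection{Link cobordism maps}
For a null-homologous knot $J$, let $\cC(J,\s)$ be the knot Floer complex over $\F[U,V]$, in which a disk has weight $U^{n_w}V^{n_z}$. It is graded by $A(U^kV^l\x)=A(\x)-k+l$. Setting $V=1$ gives $CF^-(Y,\s)$, and identifies the summand in grading $s\in\Z$ with $\cA_s(J,\s)$. For an unknot $O$, graded using its spanning disk, all generators can be taken to have $A=0$. Thus $\cA_0(O,\s)=CF^-(Y,\s)$.

\begin{theorem}[Zemke \cite{Z1,Z2}]\label{thm:Zemke}
Suppose $J$ bounds a connected surface $\Sigma\subset Y\times[0,1]$ of genus $g$, and grade $\cC(J,\s)$ using $[\Sigma]$. For each $\s$ there is an $\F[U,V]$-linear chain map $\Phi\colon\cC(O,\s)\to\cC(J,\s)$ with the following properties.
\begin{enumerate}
\item It raises the Alexander grading by $g$.
\item On setting $V=1$ it becomes a homotopy equivalence.
\item On setting $U=1$ it becomes the action of $\zeta(\Sigma)=\prod_{i=1}^g(V+a_i\wedge b_i)$, followed by a homotopy equivalence. Here $a_i,b_i$ is a symplectic basis of $H_1(\Sigma)$, acting through $H_1(Y)$.
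\end{enumerate}
\end{theorem}

To obtain this form of the statement, tube $\Sigma$ to $O\subset Y\times\{0\}$, and decorate the resulting cobordism so that $\Sigma_{\mathbf w}$ is a thin strip joining its ends. The grading formula \cite[Theorem 1.4]{Z2} gives a shift of $\frac12(\chi(\Sigma_{\mathbf w})-\chi(\Sigma_{\mathbf z}))=g$, since the capped-off surface is null-homologous. By \cite[Theorem C]{Z1}, the $V=1$ reduction is the map of $Y\times[0,1]$ with a path joining its ends, which is a homotopy equivalence. The $U=1$ reduction is computed in \cite[Section 9]{Z2}; we need it only for Corollary \ref{cor:triple}.

Zemke normalizes $A$ by presenting $(Y,J)$ as surgery on a link in the complement of an unknot in $S^3$. The link can be chosen to miss a given Seifert surface. Whitney triangles then change his grading and the usual one by the same amount \cite[Section 8]{OSknots}, so the two normalizations agree.

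\begin{cor}\label{cor:null}
In the situation of Theorem \ref{thm:Zemke}, $\numax(J)\le g$.
\end{cor}

\begin{proof}
The restriction of $\Phi$ to Alexander grading zero is a chain map $\sigma\colon CF^-(Y,\s)\to\cA_g(J,\s)$. By property (2), $v_g\sigma$ is a homotopy equivalence.
\end{proof}

\section{The Alexander filtration of a cable}\label{sec:cables}

Fix a framing $\lambda$ of $K$ and put $\ell=\lk(K,\lambda)$. Let $K'$ be the $(p,1)$-cable with respect to $\lambda$, so $K'=P_\delta(K,\lambda)$ with $\delta=\sigma_1\cdots\sigma_{p-1}$.

\begin{prop}\label{prop:gradings}
For each $\s$ there is a strongly $\s$-admissible diagram $(S,\boldsymbol\alpha,\boldsymbol\beta,w)$ with two more points $z,z'$, such that $(w,z)$ represents $K$ and $(w,z')$ represents $K'$. The corresponding Alexander gradings $A$ and $A'$ satisfy
\[
0\le A'(\x)-pA(\x)-\binom p2\ell\le p-1
\]
for every generator $\x$.
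\end{prop}

\begin{proof}
We may assume $p\ge2$.

\emph{The diagram.} Choose a Heegaard splitting in which $K$ is the core of a handle of the $\beta$-handlebody, with meridian $\beta_1$. Then $\lambda$ is a curve on $S$ that meets $\beta_1$ once and misses the other $\beta$ curves. Take an annular neighborhood $R=(\R/\Z)\times[-2,2]$ of $\lambda$ that also misses those curves. Give it coordinates $(\theta,r)$ in which
\[
\lambda=\{r=0\},\qquad\beta_1\cap R=\{\theta=0\},\qquad w=(-\epsilon,0),\qquad z=(\epsilon,0).
\]
Let $f$ be a smooth even function with $f(0)=p-1$ that decreases on $[0,1]$ and vanishes for $|r|\ge1$. Put $\psi=\theta-f(r)$, and replace $\beta_1\cap R$ by the arc $\{\psi\equiv0\bmod 1\}$. This is an isotopy of $\beta_1$ through curves meeting $\lambda$ once, and the final intersection point again lies between $w$ and $z$. So $(w,z)$ still represents $K$. Move the $\alpha$ curves off the disk $Z=\{|\theta|\le3\epsilon\}\subset R$. Admissibility can be achieved by winding them along curves that miss $Z$.

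Put $z'=(2\epsilon,3/2)$. Let $a\subset Z$ be an arc that follows $\lambda$ from $w$ to just past $z$ and then climbs to $z'$, with $\theta$ increasing and $r$ nondecreasing. Along $a$, the function $\psi$ increases from $-(p-1)-\epsilon$ to $2\epsilon$. Thus $a$ meets $\beta_1$ in $p$ points of the same sign, and the first lies between $w$ and $z$.

Let $b$ be an arc from $z'$ to $w$ along which $\psi$ increases from $2\epsilon$ to $1-\epsilon$, while $r$ strictly decreases until it reaches $0$ just before $w$. Then $b$ misses $\boldsymbol\beta$. We choose the arcs so that $\lambda'=a\cup b$ is a smooth immersed curve. It travels monotonically $p$ times around $R$, and its only double points are the $p-1$ points where $a$ crosses the other strands.

Pushing $a$ and $b$ to opposite sides of $S$ shows that $(w,z')$ represents the $(p,\pm1)$-cable of $K$. Reversing the coordinate $r$ changes the sign, and we choose $r$ so that the sign is positive. With this choice, the oriented picture formed by $R$, $\beta_1$, $\lambda$, $\lambda'$ and the basepoints depends only on $p$.

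\emph{The gradings.} Let $\cP$ be a chain for $K$ as in \eqref{eq:HL}, whose boundary is $\lambda+m\beta_1$ plus other attaching curves. The class $\lambda+m\beta_1$ vanishes in the rational homology of the knot exterior, so $m=\pm\ell$. Let $Q$ be the 2-chain supported in the interior of $R$ with $\partial Q=\lambda'-p\lambda$. Then $p\cP+Q$ is a chain for $K'$ representing $p\eta$, and \eqref{eq:HL} gives
\begin{equation}\label{eq:difference}
2A'(\x)-2pA(\x)=2n_\x(Q)+\bigl[\hat\chi(Q)-n_w(Q)-n_{z'}(Q)\bigr]-p\bigl[n_{z'}(\cP)-n_z(\cP)\bigr].
\end{equation}
(One may first stabilize inside $Z$ to make $\lambda'$ embedded. This alters \eqref{eq:difference} by at most a constant depending on $p$, which does not affect the argument.)

The first bracket depends only on $p$. The part of $a$ from $z$ to $z'$ steps off $\lambda$, crosses $\beta_1$ coherently $p-1$ times, and meets nothing else in $\partial\cP$. So the second bracket equals $\pm\frac12\pm(p-1)\ell$, with signs determined by the picture in $R$.

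Only the coordinate of $\x$ on $\beta_1$ contributes to $n_\x(Q)$. As we go once around $\beta_1$, the multiplicity of $Q$ changes only at the $p$ points of $a\cap\beta_1$. Up to a common sign, it changes by $1-p$ at the point between $w$ and $z$, and by $1$ at each of the others. Hence $n_\x(Q)$ lies in a set of $p$ consecutive integers that depends only on $p$. We conclude that there are a constant $C_p$ and a sign $\varepsilon_p$, independent of $Y$, $K$, $\lambda$, $\eta$ and $\x$, such that
\begin{equation}\label{eq:universal}
0\le A'(\x)-pA(\x)-\varepsilon_p\binom p2\ell-C_p\le p-1 .
\end{equation}

\emph{The constants.} Apply \eqref{eq:universal} to the unknot in $S^3$ with framing $\ell\in\Z$. An inequality between gradings on all generators passes to $\tau$, so
\[
0\le\tau(T_{p,p\ell+1})-\varepsilon_p\binom p2\ell-C_p\le p-1 .
\]
For $\ell\ge0$ we have $\tau(T_{p,p\ell+1})=\binom p2\ell$, which forces $\varepsilon_p=1$ and $C_p\le0$. For $\ell<0$ we have $\tau(T_{p,p\ell+1})=\binom p2\ell+p-1$, which forces $C_p\ge0$.
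\end{proof}

\begin{cor}\label{cor:cable}
$p\,\numax(K)+\binom p2\ell\le\numax(K')$.
\end{cor}

\begin{proof}
Put $t=\numax(K')$ and define $s$ by $t=ps+\binom p2\ell$. Fix $\s$ and use the diagram of Proposition \ref{prop:gradings}. If $U^k\x\in\cA_t(K',\s)$, then $k\ge0$ and
\[
k\ge A'(\x)-t\ge p\,(A(\x)-s).
\]
Together these imply $k\ge A(\x)-s$. Therefore
\[
\cA_t(K',\s)\subset\cA_s(K,\s)\subset CF^-(Y,\s),
\]
and a splitting for $K'$ at level $t$ is also a splitting for $K$ at level $s$.
\end{proof}

\section{A rational genus bound in any 3-manifold}\label{sec:bound}

We first prove a pair of inequalities for each individual surface.

\begin{prop}\label{prop:surface}
If $\Sigma$ is a rational slice surface of degree $p$ for $K$, then
\[
2p\,\numax(K)+c(\Sigma)\le p-\chi(\Sigma)
\qquad\text{and}\qquad
-2p\,\numin(K)-c(\Sigma)\le p-\chi(\Sigma).
\]
\end{prop}

\begin{proof}
Write $\partial\Sigma=P_\beta(K,\lambda)$ and $\ell=\lk(K,\lambda)$, and let $\Delta^2$ be the full twist on $p$ strands. For large $N$, the braid $\beta^{-1}\Delta^{2N}\delta$ is represented by a positive word. The length of this word is its writhe,
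\[
p(p-1)N+(p-1)-\omega(\beta).
\]
Attach one band to $\Sigma$ for each letter, inside $\nu(K)$ times a collar. The result is a surface $\Sigma'$ whose boundary $K'=P_{\Delta^{2N}\delta}(K,\lambda)$ is the $(p,1)$-cable with respect to $\lambda+N\mu$. It represents $p\eta$. It is connected, since it has one boundary circle and no closed components. Its genus satisfies
\[
2g(\Sigma')=p-\chi(\Sigma)+p(p-1)N-\omega(\beta).
\]
Corollaries \ref{cor:cable} and \ref{cor:null} give
\[
2p\,\numax(K)+p(p-1)(\ell+N)\le2\numax(K')\le2g(\Sigma').
\]
The terms involving $N$ cancel, leaving the first inequality. The second is the first applied to $-K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The comparison with $\tau$ is Lemma \ref{lem:basic}(1). Adding the inequalities of Proposition \ref{prop:surface} gives
\[
\numax(K)-\numin(K)\le1-\frac{\chi(\Sigma)}p\le1+\frac{\chi^-(\Sigma)}p .
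\]
Now take the infimum over $\Sigma$.
\end{proof}

\begin{example}\label{ex:both}
Let $K_1$ be a knot in an integer homology sphere with $\tau_{\max}(K_1)-\tau_{\min}(K_1)=m>0$. By \cite[Section 6.2]{HR}, $m$ can be arbitrarily large. Put $K=K_1\#{-K_1}\#T_{2,4m+1}$. Additivity gives $\tau_{\max}(K)=3m$ and $\tau_{\min}(K)=m$, so the $\tau$ breadth is $2m$.

The knot $K_1\#{-K_1}$ is slice in a homology ball, and $\nu^+$ is determined by the $d$-invariants of surgeries. Hence $\nu^+(K)=2m$ and $\nu^+(-K)=0$, and their sum is also $2m$. On the other hand, Lemma \ref{lem:basic} gives
\[
\numax(K)-\numin(K)\ge\tau_{\max}(K)+\nu^+(-K)=3m .
\]
\end{example}

\section{Surfaces with arbitrary boundary}\label{sec:arbitrary}

Throughout this section, $J=K\#{-K}$ and $Y'=Y\#{-Y}$.

\subsection{Doubling a surface}

\begin{lemma}\label{lem:double}
Let $\Sigma\subset Y\times[0,1]$ be a surface whose boundary $P\subset\nu(K)$ has winding number $p>0$ and meets a meridian disk $D$ transversely in $q$ points. Assume either that $\Sigma$ is connected, or that $q=p$ and every component of $P$ meets $D$. Then there are a framing $\lambda_0$ of $J$ with $\lk(J,\lambda_0)=0$ and a surface $\Sigma_J\subset Y'\times[0,1]$ such that:
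\begin{enumerate}
\item $\partial\Sigma_J$ consists of $q$ copies of $J$, parallel with respect to $\lambda_0$, of which $(q+p)/2$ are oriented like $J$;
\item $\chi(\Sigma_J)=2\chi(\Sigma)-q$, and $\Sigma_J$ represents $p$ times the class carried by $J$;
\item $\Sigma_J$ has no closed components, and is connected if $\Sigma$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
By general position there is a small ball $B\subset Y\setminus\nu(K)$ such that $B\times[0,1]$ misses $\Sigma$. Append the trace of an isotopy that pushes a short segment of $\nu(K)$ around $D$ into $B$. Afterwards $\nu(K)\cap B$ is an unknotted tube containing $q$ parallel strands of $P$. Also, $\Sigma$ meets $B\times[0,1]$ in $q$ half-disks, each bounded by one of these strands and an arc in $\partial B\times[0,1]$.

Delete $\operatorname{int}B\times[0,1]$ and double along $\partial B\times[0,1]$. This produces a surface in $Y'\times[0,1]$ of Euler characteristic $2\chi(\Sigma)-q$. To describe its boundary, write $\nu(K)\setminus\operatorname{int}B=D^2\times[0,1]$. Here $P$ restricts to a tangle $T$ with $q$ endpoints on each end. We may assume that $T$ is vertical near the ends and that its height function is Morse. The double of $D^2\times[0,1]$ is $\nu(J)=D^2\times S^1$, and the boundary of the doubled surface is
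\[
\{(x,\theta)\mid(x,\rho(\theta))\in T\},
\]
where $\rho\colon S^1\to[0,1]$ is a surjective Morse function with two critical points. Let $\lambda_0$ be the product framing. It is preserved by the reflection of the double, which reverses the orientation of $Y'$. Hence $\lk(J,\lambda_0)=0$.

Now consider
\[
G=\{(x,\theta,t)\in D^2\times S^1\times[0,1]\mid(x,(1-t)\rho(\theta))\in T\}.
\]
The defining map is transverse to $T$, so $G$ is a smooth oriented cobordism. Its level at time $t<1$ is the double of the part of $T$ below height $1-t$. It therefore runs from the double of $T$ to $q$ parallel copies of $J$. It has a saddle for each local maximum of $T$, a death for each local minimum, and no births. The maxima and minima are equal in number because $T$ has $q$ endpoints on each end, so $\chi(G)=0$.

Let $\Sigma_J$ be the union of the doubled surface and $G$. Statements (1) and (2) follow, since $G$ lies in $\nu(J)\times[0,1]$. If $\Sigma$ is connected then so is its double, and so is $\Sigma_J$ because $G$ has no births. Under the other hypothesis, every component of $T$ joins the two ends of $D^2\times[0,1]$. Every component of $G$ then reaches $t=1$, which proves (3).
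\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wrapping}]
The first inequality is Lemma \ref{lem:basic}(2). For the second, join the $(q-p)/2$ negatively oriented components of $\partial\Sigma_J$ to positively oriented ones by disjoint annuli of the form $(\text{arc})\times S^1$. This gives a rational slice surface for $J$ of degree $p$ and Euler characteristic $2\chi(\Sigma)-q$. Its boundary is the trivial braid with respect to $\lambda_0$, so it has $c=0$. Proposition \ref{prop:surface} yields
\[
2p\,\numax(J)\le p+q-2\chi(\Sigma),
\]
as required.

Now let $\Sigma$ be a rational PL slice surface. It is smooth away from finitely many cone points. As in \cite[Section 5.1]{HR}, deleting neighborhoods of arcs on $\Sigma$ from these points to the boundary gives a smooth surface with the same Euler characteristic. Its boundary is a closed braid with local knots tied in some strands. The second hypothesis of Lemma \ref{lem:double} holds, so the argument above applies with $q=p$.
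\end{proof}

\subsection{Removing the wrapping number}
Suppose that $Y$ is a rational homology sphere. Let $X$ be the cobordism obtained by attaching a 2-handle to $Y'\times[0,1]$ along $J$ with framing $\lambda_0$. We use the mapping cone formula \cite{OSrational,MO}, in the form employed in \cite[Section 5]{WY}.

A relative $\SpinC$ structure $\xi$ for $J$ is determined by its underlying $\s\in\SpinC(Y')$ and its Alexander grading $A(\xi)$. Let $\mathbf A_\xi$ and $\mathbf B_\xi$ be the completions of $\cA_{A(\xi)}(J,\s)$ and $CF^-(Y',\s)$ over $\F[[U]]$. There are chain maps
\[
v\colon\mathbf A_\xi\to\mathbf B_\xi,\qquad h\colon\mathbf A_\xi\to\mathbf B_{\xi+\PD[\lambda_0]},
\]
where $v$ is the inclusion, with the following properties.
\begin{enumerate}
\item[(M1)] The cone of $v+h$ over an orbit of $\PD[\lambda_0]$ computes the completed group $\mathbf{HF}^-$ of the surgered manifold in the corresponding $\SpinC$ structure. The inclusion of $\mathbf B_\xi$ into the cone induces the cobordism map $F_{X,\mathfrak t_\xi}$. The class $c_1(\mathfrak t_\xi)$ evaluates to $\pm2pA(\xi)$ on a closed surface that meets the cocore algebraically $p$ times.
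\item[(M2)] Modulo torsion, $\mathbf A_\xi$ and $\mathbf B_\xi$ have homology $\F[[U]]$, on which $v$ and $h$ act by $U^{V_\xi}$ and $U^{H_\xi}$. By \cite[Section 2.2]{WY}, these nonnegative exponents satisfy
\[
H_\xi-V_\xi=A(\xi)-\tfrac12\bigl(d(Y',\s)-d(Y',\s+\PD[J])\bigr).
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Some component of $\Sigma$ has positive winding number, with ratio of $\chi^-$ to winding number at most $\chi^-(\Sigma)/p$. So we may assume $\Sigma$ is connected. Cap off $\Sigma_J$ with $q$ parallel cores of the 2-handle. The result is a closed connected surface $\widehat\Sigma\subset X$ with $\chi(\widehat\Sigma)=2\chi(\Sigma)$, which meets the cocore algebraically $p$ times. If it is a sphere, add a trivial handle. In either case $2g(\widehat\Sigma)-2=2\chi^-(\Sigma)$.

Since $\lk(J,\lambda_0)=0$, the group $H_2(X)$ is generated by a capped-off rational Seifert surface lying in $\partial X$. Thus $\widehat\Sigma$ has self-intersection zero, and its Poincar\'e dual in $H^2(X)$ vanishes.

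Suppose that $A(\xi)>\chi^-(\Sigma)/p$. Then $|\langle c_1(\mathfrak t_\xi),[\widehat\Sigma]\rangle|>2g(\widehat\Sigma)-2$. Cut $X$ along $Y'\#(S^1\times\widehat\Sigma)$, the outer boundary of a neighborhood of $Y'\times\{0\}$, the surface $\widehat\Sigma$, and an arc joining them. The completed Floer homology of this 3-manifold vanishes in the restriction of $\mathfrak t_\xi$, by the adjunction inequality \cite[Theorem 7.1]{OSprops}. The Mayer--Vietoris coboundary of the cut has image generated by $\PD[\widehat\Sigma]=0$, so the composition law \cite{OSfour} has a single term. Therefore $F_{X,\mathfrak t_\xi}=0$.

The class $\lambda_0$ is torsion in the first homology of the exterior of $J$. So the orbit of $\xi$ is a finite set $\{\xi_1,\dots,\xi_m\}$, on which $A$ is constant. The preceding paragraph applies to each $\xi_j$. By (M1) and the long exact sequence of the cone,
\[
(v+h)_*\colon\bigoplus_jH_*(\mathbf A_{\xi_j})\longrightarrow\bigoplus_jH_*(\mathbf B_{\xi_j})
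\]
is surjective. Modulo torsion it is an $m\times m$ matrix over $\F[[U]]$, and its determinant
\[
U^{\sum_jV_{\xi_j}}+U^{\sum_jH_{\xi_j}}
\]
must be a unit. When (M2) is summed over the orbit, the $d$-invariants cancel and we get $\sum_jH_{\xi_j}-\sum_jV_{\xi_j}=mA(\xi)>0$. Hence $\sum_jV_{\xi_j}=0$, and in particular $V_\xi=0$.

Over each $\s$ there is a $\xi$ with $\chi^-(\Sigma)/p<A(\xi)\le\chi^-(\Sigma)/p+1$. It follows that $\nu^+(J)\le\chi^-(\Sigma)/p+1$. If $Y$ is an $L$-space then so is $Y'$, and the last assertion follows from Lemma \ref{lem:basic}(2) and (3).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Knots for which the bound is sharp}
The upper bound in Theorem \ref{thm:exact} comes from the following construction.

\begin{lemma}\label{lem:crossing}
Suppose that $K_1$ differs from $K_0$ by a crossing change, and that $K_0$ has a rational slice surface $\Sigma_0$ of degree $p$. Then $K_1$ has a connected rational slice surface of degree $p$ and Euler characteristic $\chi(\Sigma_0)-(p+1)$.
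\end{lemma}

\begin{proof}
The trace of the crossing change is an annulus immersed in $Y\times[1,2]$ with one double point. Choose a bidisk $\{|x|,|y|\le1\}\subset\mathbb C^2$ around that point, in which the sheets are the coordinate disks with their complex orientations. The chart need not preserve the ambient orientation. For small $\epsilon>0$, choose distinct $y_1,\dots,y_{p-1}$ of modulus less than $\epsilon$, and consider the surface
\[
E=\{x^py=\epsilon\}\cup\{y=y_1\}\cup\dots\cup\{y=y_{p-1}\}
\]
in the bidisk. The first piece is an annulus on which $|y|\ge\epsilon$, so $E$ is embedded and $\chi(E)=p-1$. Its boundary consists of two closed $p$-braids, one near the boundary of each coordinate disk. The braid in $\{|y|=1\}$ is connected.

Outside the bidisk, the trace is an embedded sphere $C$ with four holes, whose normal bundle is trivial. Closed $p$-braids are prescribed over three of its boundary circles, by $\partial\Sigma_0$ and $\partial E$. These circles freely generate $\pi_1(C)$. Hence the braids extend to a map from $C$ to the configuration space of $p$ points in a disk. This map defines an embedded $p$-fold cover of $C$ in a tubular neighborhood. The cover is connected, has Euler characteristic $-2p$, and ends in a closed braid around $K_1$. Its union with $\Sigma_0$ and $E$ is the required surface.
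\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
In each $\SpinC$ structure with $\HFa\ne0$, the knot Floer complex of $K_0$ has a model with zero differential. For a Floer simple knot in an $L$-space it has a single generator; for $B_g$ see \cite[Section 9]{OSknots}. The extreme Alexander gradings of the generators are $\pm a$, where $2a=1-\chi(F)/p_0$ for a minimal rational Seifert surface $F$ of degree $p_0$; see \cite[Theorem 2.2]{NW}. For $B_g$ we have $a=g$.

By the K\"unneth formula, the complex of $K$ is a direct sum of copies of the complex of $T$, shifted by these gradings. Consequently $\tau_{\max}(K)-\tau_{\min}(K)=2a$, while
\[
\numax(K)=a+\nu^+(T),\qquad\numin(K)=-a-\nu^+(-T).
\]
Put $n=g(T)$. One of $\nu^+(\pm T)$ equals $n$ and the other is zero \cite{HomWu}. So Theorem \ref{thm:main} gives $2a+n\le2\rsg K+1$.

Conversely, $k$ parallel pushed-in copies of $F$ form a rational slice surface for $K_0$ of degree $p=kp_0$, with $-\chi=p(2a-1)$. The unknotting number of $T$ is $n\geq1$. Applying Lemma \ref{lem:crossing} $n$ times gives a connected rational slice surface for $K$ with
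\[
-\chi=p(2a-1)+n(p+1)>0 .
\]
Letting $k\to\infty$ gives $2\rsg K+1\le2a+n$.
\end{proof}

\subsection{Triple linking numbers}

\begin{proof}[Proof of Corollary \ref{cor:triple}]
Only the torsion $\SpinC$ structure $\s_0$ on $Y=\#^nS^1\times S^2$ has $\HFa\neq0$, so $s=\numax(K)$ is an integer independent of $\eta$. The module $HF^-(Y,\s_0)$ is free of rank one over $\F[U]\otimes\Lambda^*H_1(Y;\F)$. Let $\Theta$ be its top generator.

Apply Theorem \ref{thm:Zemke} to a pushed-in Seifert surface $F$ of genus $g$, noting that $g\ge s$ by Corollary \ref{cor:null}. The class $x=\Phi_*(\Theta)\in H_*(\cC(K,\s_0))$ has Alexander grading $g$. Since $v_s$ splits, there is a class $y$ of Alexander grading $s$ with the same $V=1$ reduction as $x$. The map $v_t$ is the identity for large $t$, so $V^Nx=V^{N+g-s}y$ for large $N$.

Now set $U=1$. The resulting homology is free over $\F[V]$, so Theorem \ref{thm:Zemke}(3) shows that $\zeta(F)\,\Theta$ is divisible by $V^{g-s}$. We have $\kappa(K)=\pm\sum_ia_i\wedge b_i$, and hence, modulo 2,
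\[
\zeta(F)=\sum_{j=0}^gV^{g-j}\,\frac{\kappa(K)^j}{j!},
\]
where the divided powers are formed over $\Z$. Thus $\kappa(K)^j/j!$ vanishes modulo 2 for all $j>s$.

In a suitable basis of $H_1(Y;\Z)$ we can write $\kappa(K)=\sum_id_i\,e_{2i-1}\wedge e_{2i}$, with exactly $r/2$ of the $d_i$ odd. Its divided power of order $r/2$ is then nonzero modulo 2, so $\numax(K)\ge r/2$. The same argument applies to $-K$, and Theorem \ref{thm:main} gives the inequality. Finally, $B_g$ has $r=2g$ and bounds a Seifert surface of genus $g$.
\end{proof}

\subsection{Bounds from the homology class}

\begin{proof}[Proof of Corollary \ref{cor:homology}]
(1) Work inside $CF^\infty(Y,\s)$. Let $L=CF^-(Y,\s)$, and let $L_t$ be the span of the elements $U^k\x$ with $k\ge A(\x)-t$. Then $\cA_t(K,\s)=L\cap L_t$. Each $L_t$ is isomorphic to the minus complex defined using the basepoint $z$. It computes $HF^-(Y,\s')$, where $\s'=\s\pm\PD[K]$ and the sign is fixed by convention.

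We claim that $\Ord(Y,\s)\le\Ord(Y,\s')+2\rsg K+1$. If $\HFa(Y,\s)=0$, then $\Ord(Y,\s)=0$ and there is nothing to prove. Otherwise, let $t_0$ and $t_1$ be the least and greatest elements of $[\numin(K),\numax(K)]$ in the coset of Alexander gradings of $\s$. They exist by Lemma \ref{lem:basic}(1).

There is a splitting $\sigma\colon L\to L\cap L_{t_1}$. The dual of $\cA_{-t_0}(-K)$ is $L+L_{t_0}$. So dualizing a splitting for $-K$ gives a chain map $\varrho\colon L+L_{t_0}\to L$ whose restriction to $L$ is homotopic to the identity. With $m=t_1-t_0$, the composition
\[
L\xrightarrow{\ \sigma\ }L_{t_1}\xrightarrow{\ U^m\ }L_{t_0}\xrightarrow{\ \varrho\ }L
\]
is homotopic to $U^m$. Thus multiplication by $U^m$ on $HF^-(Y,\s)$ factors through $HF^-(Y,\s')$, and $\Ord(Y,\s)\le\Ord(Y,\s')+m$. Theorem \ref{thm:main} bounds $m$, which proves the claim. Reversing the orientation of $K$ exchanges the roles of $\s$ and $\s'$.

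(2) Let $M=\max_\s\{d(Y,\s)-d(Y,\s+\PD[K])\}$. Conjugation invariance of $d$ shows that $M$ is unchanged when the orientation of $K$ or of $Y$ is reversed. By additivity of $d$, the corresponding maximum for $K\#{-K}$ is $2M$. Since $H_\xi\ge0$, property (M2) gives $\nu^+(K\#{-K})\ge M$. Now apply Theorem \ref{thm:free}.
\end{proof}

Suppose that $Y$ is an $L$-space and that $[K]$ contains a Floer simple knot $K_0$. Ni and Wu \cite{NW} show that $M=2a$, in the notation of the proof of Theorem \ref{thm:exact}. So a minimal rational Seifert surface for $K_0$ minimizes $\chi^-/p$ among all surfaces in $Y\times[0,1]$ whose boundary lies in a solid torus with core in this homology class. In particular, Theorem \ref{thm:free} is sharp for $K_0$ whenever $2a\geq1$.

\subsection{A remaining question}
The determinant argument in Section \ref{sec:arbitrary} discards torsion, while the extreme $\tau$ invariants may be attained on classes coming from reduced Floer homology. This leaves the following open.

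\begin{ques}\label{ques:wrapping}
Does $\tau_{\max}(K)-\tau_{\min}(K)\le\chi^-(\Sigma)/p+1$ hold in every 3-manifold, for every surface $\Sigma$ whose boundary lies in $\nu(K)$ with winding number $p>0$?
\end{ques}

\end{document}
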